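\documentclass[letterpaper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\JK}{JK}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
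\newcommand{\git}{/\!\!/}
\newcommand{\be}{\mathbf{e}}

\title{In how many ways can several scenes have the same image?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14N10, 14L24, 68T45}

\begin{document}
\begin{abstract}
Consider any number of generic sets of $n$ ordered points, in projective spaces of any dimensions. We determine when they can all be projected to the same configuration in $\PP^d$, and whenever this can be done in finitely many ways, we give an explicit formula for the number of ways. By association, the same formula gives the degree of every minimal problem for the projective reconstruction of points seen in all views, in every dimension and for any number of uncalibrated cameras. The main step is to prove that the moduli space of ordered points in $\PP^d$ produces no spurious solutions, so that these counts are intersection numbers. It also follows that the centers-variety is irreducible below the critical threshold.
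\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. A {\em scene} is a set of $n$ ordered points in a projective space, and a {\em camera} is a surjective linear projection from that space to $\PP^d$. If the {\em center} of the camera contains no point of the scene, then we obtain an {\em image} in $(\PP^d)^n$. The center determines the image up to a projective transformation.

Ottaviani and Thomas \cite{OT} asked when two scenes in $\PP^3$ have projectively equivalent images in $\PP^2$. For generic scenes they proved that the pairs of centers form a fourfold if $n=5$, a surface if $n=6$, three points if $n=7$, and the empty set if $n\ge8$. Two planar scenes with images in $\PP^1$ had been treated in \cite{flatland}. Both papers use a separate set of invariants for each $n$. We consider the problem with no restriction on the dimensions or on the number of scenes.

\begin{question*}
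Let $\X_j\subset\PP^{d_j}$, $j=1,\dots,m$, be generic scenes with $n$ points each. When are there cameras $\PP^{d_j}\dashrightarrow\PP^d$ under which all $m$ scenes have the same image, and how many choices of centers are there?
\end{question*}

Following \cite{OT}, the Zariski closure of the set of such $m$-tuples of centers is the {\em centers-variety}. It lies in a product of Grassmannians. We assume that $1\le d\le d_j\le n-2$, since $n$ independent points can be projected to any spanning configuration.

The Question is Gale dual to a basic problem of computer vision: recover a scene and $m$ unknown cameras from $m$ images. That problem is called {\em minimal} if generic images have a finite nonzero number of reconstructions, and this number is its {\em degree}. The degree measures the algebraic complexity of the problem \cite{KK}.

{\bf Earlier work.} Seven points of $\PP^3$ in two views and six points in three views both have degree $3$ \cite{HZ,Quan}. The point-line minimal problems with complete visibility for pinhole cameras in $\PP^3$ are classified in \cite{DKLP,KAK}, where degrees are found by computer, one problem at a time. See \cite{radial} for cameras $\PP^3\dashrightarrow\PP^1$. Cameras in higher dimensions model moving scenes \cite{WS}. Their theory \cite{HS,NHT,IMU} concerns the uniqueness of a reconstruction from sufficiently many exact correspondences, and we know of no general formula for the degrees. Two scenes on rational normal curves define a binary curve, and their common images are linear series on it; the dimensions of such families are studied in \cite{Cap,He}. A different enumerative problem for point configurations is considered in \cite{FNS}, where intersection theory gives upper bounds.

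{\bf The main results.} Let $\M_d^n$ be the moduli space of $n$ ordered points in $\PP^d$ from \cite{DO}. Put
\[
r=d+1,\qquad b_j=n-d_j-1,\qquad e=\dim\M_d^n=d(n-d-2).
\]
The center of the $j$th camera has $r(d_j-d)$ parameters. The expected number of conditions that $\X_j$ imposes on an image, and the total number of conditions, are therefore
\[
\delta_j=e-r(d_j-d)=rb_j-n+1,\qquad \delta=\sum_{j=1}^m\max(\delta_j,0).
\]

Our formula is a sum over the vectors $\nu\in\ZZ_{\ge0}^r$ with $\nu_1+\dots+\nu_r=n$. Writing $[z^k]$ for the coefficient of $z^k$, let
\begin{equation}\label{eq:F}
g_{j,\nu}=[z^{\delta_j}]\prod_{k=1}^r(1+zy_k)^{b_j-\nu_k},\qquad
F_\nu=\frac{g_{1,\nu}\cdots g_{m,\nu}}{\prod_{k\ne l}(y_l-y_k)^{\nu_k-1}}.
\end{equation}
Up to sign, $g_{j,\nu}$ is the residue at $z=\infty$ of $\prod_k(z+y_k)^{b_j-\nu_k}dz$. Hence $F_\nu$ depends only on the differences $u_k=y_{k+1}-y_k$. Let $\Res F_\nu$ be the coefficient of $(u_1\cdots u_d)^{-1}$ in its Laurent expansion for $|u_d|\ll\dots\ll|u_1|$. For a permutation $w\in\mathfrak S_d$ let $\Des w=\{l<d: w(l)>w(l+1)\}$, and set
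\[
\Des\nu=\{1\le l\le d:\ \nu_1+\dots+\nu_l\le ln/r\},\qquad
\beta(\nu)=(-1)^{|\Des\nu|}\,\#\{w\in\mathfrak S_d:\Des w=\Des\nu\}.
\]

\begin{theorem}\label{thm:main}
Let $\X_j\subset\PP^{d_j}$, $j=1,\dots,m$, be generic scenes with $n$ points.
\begin{enumerate}
\item The centers-variety is nonempty if and only if $\delta\le e$. In that case it has pure dimension $e-\sum_j\delta_j$.
\item If $\delta<e$, then the centers-variety is irreducible.
\item If $\delta=e$ and all $\delta_j\ge0$, then the number of points in the centers-variety is
\begin{equation}\label{eq:main}
N=\frac1{r!}\sum_\nu\beta(\nu)\binom{n}{\nu_1,\dots,\nu_r}\Res F_\nu .
\end{equation}
\item Let $T_j\subset\M_d^n$ be the closure of the set of semistable images of $\X_j$. Then $T_1\cap\dots\cap T_m$ is the closure of the set of semistable common images. In particular it is empty if $\delta>e$.
\end{enumerate}
\end{theorem}

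By (1), part (3) covers every case in which the centers-variety is finite and nonempty. Part (4) says that generic scenes beyond the threshold cannot be confused even in a limit.

For the dual statement, a {\em reconstruction} of $m$ configurations in $\PP^{h_1},\dots,\PP^{h_m}$ is a scene spanning $\PP^q$ together with $m$ cameras that map it to these configurations. Reconstructions are counted up to $\PGL(q+1)$.

\begin{theorem}\label{thm:recon}
Let $1\le h_j\le q\le n-3$. Put $d=n-q-2$ and $d_j=n-h_j-2$, so that
\[
b_j=h_j+1,\qquad e=q(n-q-2),\qquad \delta_j=nh_j-(q+1)(h_j+1)+1.
\]
Generic configurations of $n$ points in $\PP^{h_1},\dots,\PP^{h_m}$ have a reconstruction in $\PP^q$ if and only if $\delta\le e$. The reconstructions form an irreducible family if $\delta<e$. The problem is minimal if and only if $\delta=e$ and all $\delta_j\ge0$, and then its degree is \eqref{eq:main}.
\end{theorem}

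For example, four generic scenes of eight points in $\PP^4$ have the same planar image in exactly $43$ ways. Dually, eight points of $\PP^4$ have $43$ reconstructions from four planar views.

{\bf The central tool.} To count solutions by intersection theory one has to compactify, and this allows some of the scale factors between image points, called {\em projective depths} \cite{ST}, to vanish. Vanishing depths are a known source of false solutions \cite{NHT}. We keep only the solutions whose image is semistable. A tangent space estimate then bounds all degenerate strata at once, although we cannot describe these strata individually. The same estimate gives existence and irreducibility, because a data point whose depth is zero can be moved freely.

{\bf Organization of the paper.} In \S~\ref{sec:moduli} we recall stability and association and set up the equations. The dimension bound is proved in \S~\ref{sec:bound}, along with Theorem~\ref{thm:main}(4). Parts (1) and (2) are proved in \S~\ref{sec:exist}, and part (3) in \S~\ref{sec:count}. We specialize to images in $\PP^1$ and $\PP^2$ in \S~\ref{sec:small}.

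\section{Moduli spaces of ordered points and common images}\label{sec:moduli}

Throughout, $[n]=\{1,\dots,n\}$ and
\[
c=n-r\ge1,\qquad \mu=n/r>1,\qquad B=b_1+\dots+b_m .
\]
We often use the following fact about a dominant morphism of irreducible varieties. A generic fiber has pure dimension, and a closed subset of codimension at least $k$ meets it in codimension at least $k$.

\subsection{Stability in $\M_d^n$}
We represent a configuration in $\PP^d$ by an $r\times n$ matrix $p$ with columns $p_i$. By \cite[Chapter II]{DO}, it is semistable if and only if
\begin{equation}\label{eq:ss}
|I|\le\mu\cdot\dim\operatorname{span}(p_i:i\in I)\quad\text{for all }I\subseteq[n].
\end{equation}
It is stable if the inequality is strict for all nonempty proper $I$. The space $\M_d^n$ is the GIT quotient of the semistable locus in $(\PP^d)^n$ by $\PGL(r)$, and stable orbits are closed in this locus. We say that $p$ is in {\em general position} if any $r$ columns are independent. Such a configuration is stable and has trivial stabilizer in $\PGL(r)$.

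By the Kempf--Ness theorem \cite[Chapter 8]{MFK}, every stable configuration is projectively equivalent to one with
\begin{equation}\label{eq:iso}
\|p_i\|=1\ \text{ for all } i,\qquad \sum_i p_ip_i^*=\mu\cdot\mathrm{Id}.
\end{equation}
The matrices satisfying \eqref{eq:iso} form a compact set. They are semistable, as one sees by composing with the orthogonal projection to $\operatorname{span}(p_i:i\in I)$ and taking traces.

\subsection{Association}\label{sec:assoc}
Represent $\X_j$ by a $(d_j+1)\times n$ matrix $X_j$. Let $x_j$ be a $b_j\times n$ matrix whose kernel is the row space of $X_j$. Its columns $x_{ij}\in\CC^{b_j}$ form the {\em associated} configuration, or Gale transform, of $\X_j$ \cite[Chapter III]{DO}.

A camera $A_j$ maps $\X_j$ to a spanning configuration $p$ when $A_jX_j=p\diag(t_j)$ for some vector of depths $t_j=(t_{1j},\dots,t_{nj})\in(\CC^*)^n$. Given $p$ and $t_j$, such a matrix $A_j$ exists if and only if $x_j\diag(t_j)p^\top=0$, and then it is unique. Thus the equations of a common image are
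\begin{equation}\label{eq:basic}
\sum_{i=1}^n t_{ij}\,x_{ij}\otimes p_i=0\qquad(j=1,\dots,m).
\end{equation}
Now let $Z$ be a $c\times n$ matrix associated to $p$. Then \eqref{eq:basic} also says that $x_j\diag(t_j)=Q_jZ$ for a unique matrix $Q_j$. In other words, $(Z,Q_1,\dots,Q_m)$ is a reconstruction in $\PP^{c-1}$ of the configurations $x_1,\dots,x_m$. With $q=c-1$ and $h_j=b_j-1$, this is the setting of Theorem~\ref{thm:recon}.

\subsection{The incidence variety}
Let $D=\CC^{B\times n}$ be the space of data $x=(x_1,\dots,x_m)$. Let $W\subset\CC^{rn+mn}$ be the open set of pairs $(p,t)$ such that $p$ is semistable and no $t_j$ is the zero vector. Individual depths may vanish. Define $\Gamma^\circ\subset\Gamma'\subset\Gamma\subset D\times W$ as follows:
\begin{itemize}
\item $\Gamma$ is cut out by the $rB$ equations \eqref{eq:basic};
\item $\Gamma'$ is the open subset where every $p\diag(t_j)$ has rank $r$;
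\item $\Gamma^\circ$ is the open subset where $p$ is in general position and all $t_{ij}\ne0$.
\end{itemize}
A subscript $x$ denotes the fiber over $x\in D$. The equations are linear in $x$, and they are independent along $\Gamma'$. So $\Gamma'$ is a vector bundle over an open subset of $W$. In particular it is smooth and irreducible, of codimension $rB$ in $D\times W$.

The group $G=\GL(r)\times(\CC^*)^n\times(\CC^*)^m$ acts on $W$ by
\[
p_i\mapsto \lambda_i^{-1}Hp_i,\qquad t_{ij}\mapsto\lambda_i\tau_jt_{ij},
\]
and it preserves all three fibers over $x$. Its orbits in $\Gamma^\circ_x$ have dimension $\gamma=r^2+n+m-1$. A direct calculation gives
\begin{equation}\label{eq:expected}
\dim\Gamma'-\dim D=\gamma+e-\sum_j\delta_j .
\end{equation}

\begin{lemma}\label{lem:dict}
For generic $x$, the scheme $\Gamma^\circ_x$ is empty or smooth of pure dimension \eqref{eq:expected}. Its $G$-orbits are the fibers of a morphism onto a dense subset of the centers-variety. They also correspond bijectively to a dense set of reconstructions of $x$.
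\end{lemma}

\begin{proof}
The first claim is generic smoothness. The solutions $(x,p,t)$ of \eqref{eq:basic} with $\rank p=r$ and all $t_{ij}\neq0$, semistable or not, form a vector bundle over an irreducible base. It contains $\Gamma^\circ$ as an open subset, so $\Gamma_x^\circ$ is dense in its generic fiber. By \S~\ref{sec:assoc}, this fiber maps onto the set of tuples of centers and onto the set of reconstructions. Two of its points give the same reconstruction exactly when they lie in one orbit.

Giving the $j$th center is the same as giving the row space of $p\diag(t_j)$, which is $G$-invariant. Suppose $(p,t),(p',t')\in\Gamma^\circ_x$ give the same centers. Using $G$ and the first center, we may assume $p'=p$. Then $\diag(t'_j)\diag(t_j)^{-1}$ preserves the row space of $p$. It is a scalar matrix, because $p$ has trivial stabilizer. So the two points lie in one orbit.
\end{proof}

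Theorem~\ref{thm:main}(1)--(3) and Theorem~\ref{thm:recon} are thus the same statements about $\Gamma^\circ_x$, and we prove them together.

\begin{remark}
Some condition on $p$ is needed in the definition of $W$. Suppose all $b_j$ equal $b$. Take $p_1=\dots=p_{b+1}$, and let $t_j$ be a linear relation among the first $b+1$ columns of $x_j$. This solves \eqref{eq:basic} however many scenes there are.
\end{remark}

\section{A dimension bound on the degenerate solutions}\label{sec:bound}

Fix a point $(x,p,t)\in\Gamma$ and put
\[
I_j=\{i:t_{ij}\ne0\},\qquad P_j=\operatorname{span}(p_i:i\in I_j),\qquad s_j=\dim P_j .
\]
By semistability,
\begin{equation}\label{eq:Ij}
1\le|I_j|\le\mu s_j .
\end{equation}
For $J\subseteq[m]$, let $M_J$ be the matrix obtained by stacking the matrices $x_j\diag(t_j)$, $j\in J$, and let $\kappa(J)=\dim\coker M_J$. With $M=M_{[m]}$, the equations \eqref{eq:basic} read $Mp^\top=0$. Let $C=\coker M$, let $C_j\subseteq C$ be the image of the summand $\CC^{b_j}\subset\CC^B$, and define
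\[
S=\sum_{j=1}^m C_j\otimes P_j\ \subseteq\ C\otimes\CC^r .
\]
The differential of the equations is the map
\begin{equation}\label{eq:diff}
(\dot x,\dot p,\dot t)\ \mapsto\ \sum_{i,j}t_{ij}\,\dot x_{ij}\otimes p_i+\sum_{i,j}\dot t_{ij}\,x_{ij}\otimes p_i+M\dot p^\top\ \in\ \CC^B\otimes\CC^r .
\end{equation}
The last term sweeps out the kernel of $\CC^B\otimes\CC^r\to C\otimes\CC^r$. Modulo this kernel, the first term sweeps out $S$.

In the next three proofs, the scenes are renumbered at the point under consideration so that $s_1\ge\dots\ge s_m$. We write $s_0=r$, $\kappa_l=\kappa(\{l,\dots,m\})$ and $\kappa_{m+1}=0$.

\begin{lemma}\label{lem:S}
At every point of $\Gamma$ we have
\[
\dim S\ \ge\ \kappa_1s_1-\sum_{l=2}^m\kappa_l(s_{l-1}-s_l),\qquad\text{that is,}\qquad
\codim S\ \le\ \sum_{l=1}^m\kappa_l(s_{l-1}-s_l).
\]
\end{lemma}

\begin{proof}
Filter $C$ by the subspaces $K_l=C_1+\dots+C_l$. Since $C/K_{l-1}=\coker M_{\{l,\dots,m\}}$, the quotient $K_l/K_{l-1}$ has dimension $\kappa_l-\kappa_{l+1}$. The $l$th graded piece of $S$ for the filtration $K_l\otimes\CC^r$ contains $(K_l/K_{l-1})\otimes P_l$. Hence $\dim S\ge\sum_l(\kappa_l-\kappa_{l+1})s_l$. Now sum by parts, and use $\dim (C\otimes\CC^r)=\kappa_1s_0$.
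\end{proof}

We apply this lemma twice. The first application bounds the numbers $\kappa(J)$.

\begin{lemma}\label{lem:corank}
There is a dense open set $D_0\subset D$ such that every point of $\Gamma$ over $D_0$ satisfies
\[
\kappa(J)\le(|J|-1)\mu\quad\text{for all nonempty }J\subseteq[m].
\]
\end{lemma}

\begin{proof}
By induction on $m$, the inequalities for proper subsets $J$ hold over a dense open set. Partition $\Gamma$ into finitely many smooth locally closed subvarieties on which the sets $I_j$ are constant. By generic smoothness we can shrink the open set to a set $D_0$ such that each of these subvarieties maps submersively to $D$ at all its points over $D_0$.

Take a point over $D_0$. For every $\dot x$ there is a vector $(\dot x,\dot p,\dot t)$ in the kernel of \eqref{eq:diff} with $\dot t_{ij}=0$ for $i\notin I_j$. Therefore $S$ lies in the span of the vectors $\bar x_{ij}\otimes p_i$ with $i\in I_j$, where the bar denotes the class in $C$. The columns of $M$ give the relations $\sum_jt_{ij}\bar x_{ij}=0$. So the vectors with $j=m$ are redundant, and by \eqref{eq:Ij},
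\[
\dim S\ \le\ \sum_{j<m}|I_j|\ \le\ \mu(s_1+\dots+s_{m-1}).
\]
Suppose that $\kappa_1>(m-1)\mu$. We know that $\kappa_l\le(m-l)\mu$ for $l\ge2$ and that $s_1>0$. Lemma~\ref{lem:S} then gives
\[
\dim S\ >\ \mu\Big((m-1)s_1-\sum_{l=2}^m(m-l)(s_{l-1}-s_l)\Big)=\mu(s_1+\dots+s_{m-1}).
\]
This is a contradiction. The argument includes the base case $m=1$.
\end{proof}

The second application is the key to the paper. The case $\eta=1$ will be needed for data that are not generic.

\begin{theorem}\label{thm:bound}
Let $\eta\in\{0,1\}$. Let $U\subset D$ be a dense open set such that every point of $\Gamma_U=\Gamma\cap(U\times W)$ satisfies $\kappa(J)\le(|J|-1)\mu+\eta$ for all nonempty $J$. Then $\Gamma_U$ is irreducible, and $\Gamma_U\setminus\Gamma'$ has codimension at least $2-\eta$ in it.
\end{theorem}

\begin{proof}
Take a point of $\Gamma_U\setminus\Gamma'$, so that $s_m<r$. Let $\sigma=\sum_j(n-|I_j|)$ be the number of vanishing depths. By \eqref{eq:Ij}, $\sigma\ge\mu\sum_j(r-s_j)$. The hypothesis says that $\kappa_l\le(m-l+1)\mu-(\mu-\eta)$, so Lemma~\ref{lem:S} gives
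\[
\codim S\ \le\ \mu\sum_{j=1}^m(r-s_j)-(\mu-\eta)(r-s_m)\ \le\ \sigma-(\mu-\eta).
\]
Since $\mu>1$, the integer $\sigma-\codim S$ is at least $2-\eta$.

The locus in $D\times W$ with the given sets $I_j$ is smooth of codimension $\sigma$. On its tangent space at our point, the map \eqref{eq:diff} has rank at least $rB-\codim S$. So its intersection with $\Gamma$ has dimension, at that point, at most
\[
\dim(D\times W)-\sigma-rB+\codim S\ \le\ \dim\Gamma'-(2-\eta).
\]
There are finitely many choices of the sets $I_j$, so this bounds $\dim(\Gamma_U\setminus\Gamma')$. On the other hand, $\Gamma$ is cut out by $rB$ equations, so each of its components has dimension at least $\dim\Gamma'$. Hence every component of $\Gamma_U$ meets the irreducible open set $\Gamma'$.
\end{proof}

Taking $U=D_0$ and $\eta=0$ gives the following.

\begin{corollary}\label{cor:dense}
For generic $x$, the set $\Gamma^\circ_x$ is dense in $\Gamma_x$, and $\Gamma_x\setminus\Gamma'_x$ has codimension at least two in $\Gamma_x$. In particular, $\Gamma_x$ is empty if $\Gamma_x^\circ$ is empty. \qed
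\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $\widetilde T_j$ be the set of semistable configurations for which the $j$th equation in \eqref{eq:basic} has a nonzero solution $t_j$. It is invariant and closed in the semistable locus, so its image in $\M_d^n$ is closed and contains $T_j$. Over a point of $T_1\cap\dots\cap T_m$ there is a unique closed semistable orbit, and this orbit lies in every $\widetilde T_j$. The point is therefore in the image of $\Gamma_x\to\M_d^n$. By Corollary~\ref{cor:dense}, it is a limit of common images in general position. The other inclusion is clear. The last assertion follows from part (1), which we prove next.
\end{proof}

\section{Existence and irreducibility}\label{sec:exist}

We write $\widehat D$ and $\widehat\Gamma$ for the spaces obtained by omitting the $j$th scene, so that $D=\widehat D\times\CC^{b_j\times n}$. We allow $m=0$, where there is nothing to prove. The map $\Gamma'\to\widehat\Gamma'$ is surjective, and $\Gamma^\circ$ is a vector bundle over $\widehat\Gamma^\circ\times(\CC^*)^n$.

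Let $V_{ij}\cong\CC^{b_j}$ be the coordinate subspace of $D$ belonging to the column $x_{ij}$. Both main proofs of this section use one observation:
\begin{equation}\label{eq:free}
\text{if }(x,p,t)\in\Gamma\text{ and }t_{ij}=0,\text{ then }(x+v,p,t)\in\Gamma\text{ for all }v\in V_{ij}.
\end{equation}
We first deal with two easy cases.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item If $B\le c$, then $\Gamma'\to D$ is dominant with irreducible generic fibers.
\item If $\delta_j\le0$, then $\Gamma'$ is birational over $D$ to the product of $\widehat\Gamma'\times\CC^{b_j\times n}$ with an affine space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $(p,t)$ with nonzero depths, the rows of $M$ are arbitrary vectors in the $c$-dimensional kernel of $p$. So the open subset of $\Gamma^\circ$ where $\rank M=B$ is nonempty. On it, the last term of \eqref{eq:diff} is already surjective, so the map to $D$ is a submersion. Its fiber over $x$ is open in a vector bundle over the set of $t$ with $\rank M=B$.

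(2) For generic $(x_j,p)$, the vectors $x_{ij}\otimes p_i$ are generic points of a Segre variety, so any $rb_j$ of them are independent. As $n>rb_j$, their linear relations form a space of dimension $n-rb_j$ whose generic element has no zero entry. Thus a nonempty open subset of $\Gamma^\circ$ is open in a vector bundle over an open subset of $\widehat\Gamma^\circ\times\CC^{b_j\times n}$.
\end{proof}

Let $\Lambda\subseteq D$ be the closure of the image of $\Gamma'$. It is irreducible, and it is invariant under permutations of the $n$ columns.

\begin{lemma}\label{lem:boundary}
Suppose that $B\ge c$ and $\dim\Gamma'-\dim\Lambda>\gamma$. Then for generic $x\in\Lambda$, the fiber $\Gamma_x$ contains a point with a vanishing depth.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Gamma^\circ$ be the nonempty open set where $\rank M=c$. There the rows of $p$ are a basis of $\ker M$. The $G$-invariant ratios $t_{ij}t_{11}/(t_{i1}t_{1j})$ determine $t$ up to $G$, so they determine the orbit of a point of $\Omega_x$. Since $\dim\Omega_x>\gamma$, one of these ratios tends to infinity along a sequence in $\Omega_x$.

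Using $G$, we may assume that each term of the sequence satisfies \eqref{eq:iso} and $\|t_j\|=1$ for all $j$. A subsequence then converges to a point of $\Gamma_x$. At this point the denominator of the ratio vanishes.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\delta\le e$, then $\Gamma'\to D$ is dominant.
\end{proposition}

\begin{proof}
We use induction on $B$. Omitting a scene, or a row of some $x_j$, does not increase $\delta$. By Lemma~\ref{lem:easy} we may assume that $B>c$ and that all $\delta_j>0$. Then $rb_j\ge n>r$, so $b_j\ge2$.

Delete the last row of $x_m$. This gives a smaller problem, with data space $D^-$ and an open set $D_0^-$ as in Lemma~\ref{lem:corank}. Let $U\subset D$ be the preimage of $D_0^-$. A solution of the smaller problem extends by a zero row, so by induction $\Lambda$ dominates $D^-$. Hence $U$ meets $\Lambda$. Adding a row to a matrix increases the dimension of its cokernel by at most one, so Theorem~\ref{thm:bound} applies to $U$ with $\eta=1$. Thus $\Gamma_U$ is irreducible, and its image lies in $\Lambda$.

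Suppose that $\Lambda\ne D$. By \eqref{eq:expected}, $\dim\Gamma'-\dim\Lambda>\gamma+e-\delta\ge\gamma$. By Lemma~\ref{lem:boundary}, there is a pair $(i,j)$ such that $\Gamma_x$ has a point with $t_{ij}=0$ for a dense set of $x\in\Lambda\cap U$. For these $x$, \eqref{eq:free} shows that $(x+V_{ij})\cap U\subseteq\Lambda$. Taking closures gives $\Lambda+V_{ij}=\Lambda$.

By symmetry this holds for all $i$, with the same $j$. So $\Lambda$ is the preimage of a closed subset of $\widehat D$. By induction $\Lambda$ dominates $\widehat D$. Therefore $\Lambda=D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:irr}
If $\delta<e$, then $\Gamma'_x$ is irreducible for generic $x$.
\end{proposition}

\begin{proof}
We must show that $\CC(D)$ is algebraically closed in $\CC(\Gamma')$. We use induction on $m$. By Lemma~\ref{lem:easy} we may again assume that $B>c$ and that all $\delta_j>0$.

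By Proposition~\ref{prop:exist} and Lemma~\ref{lem:boundary}, some depth has a zero on the generic fiber $\Gamma_x$. Its zero set has codimension at most one, so it meets $\Gamma'_x$ by Corollary~\ref{cor:dense}. Hence $Y=\Gamma'\cap\{t_{ij}=0\}$ dominates $D$ for some $(i,j)$. The variety $Y$ is irreducible, being a vector bundle over an open subset of a linear space.

Let $\pi\colon\widetilde D\to D$ be the normalization of $D$ in the algebraic closure of $\CC(D)$ in $\CC(\Gamma')$. It is a finite morphism. Since $\Gamma'$ is smooth, $\Gamma'\to D$ factors through $\pi$, and $Y$ dominates $\widetilde D$.

Let $\ell$ be a generic translate of $V_{ij}$. Then $\pi^{-1}(\ell)$ is a generic fiber of $\widetilde D\to D/V_{ij}$. So it is normal, and each of its components meets the image of $Y$. By \eqref{eq:free}, through every point of this image over $\ell$ there passes a section of $\pi$ over $\ell$. Therefore $\pi^{-1}(\ell)$ is a disjoint union of copies of $\ell$. Every point of $\ell$ thus has $\deg\pi$ preimages, and $\ell$ misses the branch locus of $\pi$.

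By purity, the branch locus is the zero set of a polynomial $f$, possibly constant. We have shown that $f$ does not involve $x_{ij}$. By symmetry this holds for all $i$, so $f$ is a polynomial on $\widehat D$. Thus $\pi$ is an unramified covering over $\{f\ne0\}\times\CC^{b_j\times n}$. The second factor is simply connected, so the covering is pulled back from a connected covering of $\{f\neq0\}\subseteq\widehat D$. This gives an extension of $\CC(\widehat D)$ of degree $\deg\pi$ inside $\CC(\Gamma')$.

Now $\CC(\Gamma')$ is purely transcendental over $\CC(\widehat\Gamma')$, and $\CC(\widehat D)$ is algebraically closed in $\CC(\widehat\Gamma')$ by induction. Hence $\deg\pi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
If $\delta>e$, keep only the scenes with $\delta_j>0$. For them \eqref{eq:expected} is smaller than the dimension $\gamma$ of an orbit, so they have no common image by Lemma~\ref{lem:dict}. The other claims follow from that lemma and Propositions~\ref{prop:exist} and~\ref{prop:irr}.
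\end{proof}

\section{The number of common images}\label{sec:count}

In this section all $\delta_j\ge0$ and $\sum_j\delta_j=e$. Let $N$ be the number of $G$-orbits in $\Gamma_x^\circ$ for generic $x$.

\subsection{An intersection number}
The space $\M_d^n$ can be singular, so we add an auxiliary point $p_0$ of small rational weight $0<\varepsilon<1/r$. Let $\M'$ be the GIT quotient of $(\PP^d)^n\times\PP^d$ by $\PGL(r)$ with weights $(1,\dots,1,\varepsilon)$. No subset of the points has weight $k(n+\varepsilon)/r$ with $0<k<r$, so semistable points are stable. Their stabilizers are finite. They are also connected, being unit groups of algebras modulo scalars, and so they are trivial. Hence $\M'$ is smooth and projective of dimension $e+d$. If $(p,p_0)$ is stable then $p$ is semistable, and if $p$ is stable then $(p,p_0)$ is stable for every $p_0$.

Let $E$ be the trivial bundle with fiber $\CC^r$, let $L_i\subset E$ be the tautological line bundle of the $i$th factor, and let $\Theta$ be the tangent bundle of the auxiliary factor. Define
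\[
\zeta_j=c_{\delta_j}\Big(E^{\oplus b_j}-\bigoplus_{i=1}^nL_i\Big).
\]
The virtual bundle has rank $\delta_j-1$, so $\zeta_j$ is unchanged if it is twisted by a line bundle. After a twist by $L_1^{-1}$, all the bundles involved are $\PGL(r)$-equivariant. Thus $\zeta_j$ is an equivariant class, and it descends to $\M'$.

\begin{theorem}\label{thm:intersection}
We have
\[
N=\frac1r\int_{\M'}\zeta_1\cdots\zeta_m\,c_d(\Theta).
\]
If $\gcd(n,r)=1$, then $N=\int_{\M_d^n}\zeta_1\cdots\zeta_m$.
\end{theorem}

\begin{proof}
The $G$-orbits in $\Gamma_x^\circ$ are closed in $W$, since $p$ is stable with trivial stabilizer. By Corollary~\ref{cor:dense}, $\Gamma_x=\Gamma_x^\circ$. By Lemma~\ref{lem:dict}, this scheme is a reduced union of $N$ orbits.

Let $\mathcal P\to\M'$ be the fiber product of $m$ copies of the bundle of lines in $\bigoplus_iL_i$, with tautological bundles $\OO_j(-1)$. The vector $(t_{ij}p_i)_i$ represents a point of the $j$th copy. The maps
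\[
\OO_j(-1)\subset\bigoplus_iL_i\to\CC^{b_j}\otimes E,\qquad (v_i)\mapsto\sum_ix_{ij}\otimes v_i,
\]
define a section of the bundle $\bigoplus_jE^{\oplus b_j}\otimes\OO_j(1)$ of rank $rB=\dim\mathcal P-d$. Its vanishing is \eqref{eq:basic}. So its zero scheme consists of $N$ disjoint reduced copies of $\PP^d$, along which only $p_0$ varies. On each copy $c_d(\Theta)$ has degree $r$. Finally, the top Chern class of $E^{\oplus b_j}\otimes\OO_j(1)$ pushes forward to $\zeta_j$, by the definition of Segre classes \cite[\S 3.1--3.2]{Fulton}. This proves the first formula.

If $\gcd(n,r)=1$, then $\M'\to\M_d^n$ is a $\PP^d$-bundle with relative tangent bundle $\Theta$, and the $\zeta_j$ come from the base.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $n=rb$ with $b\ge2$. Then $e$ generic scenes in $\PP^{n-b-1}$ have the same image in $\PP^d$ in exactly $\deg\M_d^n$ ways. Here the degree is taken with respect to the polarization $\OO(1)$ whose sections are the multilinear invariants.
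\end{corollary}

\begin{proof}
We have $\delta_j=1$, and $\zeta_j=b\,c_1(E)-\sum_ic_1(L_i)$ is the pullback of $c_1(\OO(1))$. The generic fiber of $\M'\to\M_d^n$ is $\PP^d$.
\end{proof}

\subsection{Evaluation by residues}
Let $\TT\subset\PGL(r)$ be the diagonal torus. Its roots are $y_l-y_k$, which we also write as vectors $\be_l-\be_k$, and we call them positive for $l>k$. Let $\Delta=\prod_{k\ne l}(y_l-y_k)$. A real vector $a$ with coordinate sum zero is {\em generic} if no nonempty proper subset of its coordinates has sum zero. We use three known results.

\begin{itemize}
\item[(a)] (Brion and Vergne \cite{BV}.) Consider the homogeneous rational functions of degree $-d$ in $u_1,\dots,u_d$ whose denominators are products of roots. They form a direct sum $R_0\oplus R_1$. The space $R_0$ has dimension $d!$ and is spanned by the fractions $1/(\alpha_1\cdots\alpha_d)$, where the $\alpha_l$ are independent positive roots. The space $R_1$ is spanned by directional derivatives of rational functions with such denominators. For generic $a$ there is a linear functional $\JK_a$ that vanishes on $R_1$ and sends $1/(\alpha_1\cdots\alpha_d)$ to $1$ if $a$ lies in the cone spanned by the $\alpha_l$, and to $0$ otherwise.

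\item[(b)] (Jeffrey and Kirwan \cite[Theorem 8.1]{JK}, see also \cite{BV}.) Let $X$ be a product of copies of $\PP^d$ with positive weights, and let $\Phi$ be the moment map of $\TT$. Suppose that $\theta-\Phi(v)$ is generic for each fixed point $v$. For an equivariant class $\xi$ of degree $\dim X-d$,
\[
\int_{X\git_\theta\TT}\xi=\sum_v\JK_{\theta-\Phi(v)}\Big(\frac{\xi|_v}{\mathrm{eu}_v}\Big),
\]
where $\mathrm{eu}_v$ is the product of the tangent weights at $v$.

\item[(c)] (Martin \cite[Theorem B]{Martin}.) If $\PGL(r)$ and $\TT$ act freely on their semistable loci in $X$, then every $\PGL(r)$-equivariant class $\xi$ satisfies
\[
\int_{X\git\PGL(r)}\xi=\frac1{r!}\int_{X\git\TT}\xi\Delta .
\]
\end{itemize}
In our conventions, the $k$th coordinate point of a factor of weight one has moment $\be_k$ and tangent weights $y_l-y_k$. The level $\theta$ in (c) is the one with equal coordinates. Stabilizers in $\TT$ are connected, so $\TT$ acts freely at every level allowed in (b).

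\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Put $\xi=\zeta_1\cdots\zeta_m$. Consider a fixed point $v$ of $(\PP^d)^n$ at which $\nu_k$ points equal the $k$th coordinate point. There are $\binom n\nu$ of these. At such a point,
\[
\Phi(v)=\nu,\qquad \zeta_j|_v=g_{j,\nu},\qquad \mathrm{eu}_v=\prod_{k\ne l}(y_l-y_k)^{\nu_k},
\]
so $\xi|_v\,\Delta/\mathrm{eu}_v=F_\nu$.

Apply (c) and (b) to the integral in Theorem~\ref{thm:intersection}. When $p_0$ is the $k$th coordinate point, $c_d(\Theta)$ cancels its tangent weights and the moment is shifted by $\varepsilon\be_k$. With $\theta_k=\frac{n+\varepsilon}{r}(1,\dots,1)-\varepsilon\be_k$, all the vectors $\theta_k-\nu$ are generic, and
\[
rN=\frac1{r!}\sum_{k=1}^r\sum_\nu\binom n\nu\JK_{\theta_k-\nu}(F_\nu).
\]
By (b), the inner sum is the integral of $\xi\Delta$ over $(\PP^d)^n\git_{\theta_k}\TT$. Permutation matrices identify these $r$ quotients and preserve $\xi\Delta$. So the inner sum does not depend on $k$, and
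\begin{equation}\label{eq:JK}
N=\frac1{r!}\sum_\nu\binom n\nu\JK_{\theta_r-\nu}(F_\nu).
\end{equation}

We expand $\JK$ in the basis of $R_0$ used in \cite{Szenes,BaV}. Extend $w\in\mathfrak S_d$ by $w(r)=r$. Let $f_w=1/\prod_{l=1}^d(y_{w(l+1)}-y_{w(l)})$, and let $\Res_w$ be the functional $\Res$ in the variables $y_{w(1)},\dots,y_{w(r)}$. It vanishes on derivatives, hence on $R_1$. Taking one residue at a time, starting with $y_{w(d)}=y_r$, shows that $\Res_w f_{w'}$ is $1$ for $w'=w$ and $0$ otherwise. So the $f_w$ are a basis of $R_0$, and
\[
\JK_a=\sum_{w\in\mathfrak S_d}\JK_a(f_w)\Res_w .
\]

The coefficient of $\be_{w(l+1)}-\be_{w(l)}$ in $a=\theta_r-\nu$ is
\[
\nu_{w(1)}+\dots+\nu_{w(l)}-l(n+\varepsilon)/r .
\]
It is negative exactly when $l\in\Des(\nu\circ w)$. The root $\be_{w(l+1)}-\be_{w(l)}$ is negative exactly when $l\in\Des w$. Hence $\JK_a(f_w)$ equals $(-1)^{|\Des w|}$ if $\Des w=\Des(\nu\circ w)$, and $0$ otherwise. Moreover $\Res_wF_\nu=\Res F_{\nu\circ w}$, by the symmetry of \eqref{eq:F}. Substituting in \eqref{eq:JK} and renaming $\nu\circ w$ as $\nu$ gives \eqref{eq:main}.
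\end{proof}

This completes the proof of Theorem~\ref{thm:main} and, by Lemma~\ref{lem:dict}, that of Theorem~\ref{thm:recon}.

\begin{remark}\label{rem:dual}
For reconstruction in a fixed $\PP^q$ there is a version of \eqref{eq:main} with only $q+1$ variables. Association preserves \eqref{eq:ss}, so we can run this section on $(\PP^q)^n$. If $L_i'\subset E'$ are the tautological bundles there, then the associated configuration is given by $L_i=(L'_i)^*$ and $E=\big(\bigoplus_iL_i\big)/(E')^*$. The result is \eqref{eq:main} with $(d,r)$ replaced by $(q,q+1)$, the same $\delta_j$, and
\[
g_{j,\nu}=[z^{\delta_j}]\prod_{k=1}^{q+1}(1-zy_k)^{h_j\nu_k-h_j-1}.
\]
\end{remark}

\section{$d=1$ and $d=2$}\label{sec:small}

We keep the assumptions of \S~\ref{sec:count}. For images on a line, the formula is a single sum.

\begin{corollary}\label{cor:d1}
If $d=1$, then
\[
N=\frac12\sum_{0\le k<n/2}(-1)^{k+1}\binom nk\prod_{j=1}^m\binom{b_j-k}{\delta_j}.
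\]
\end{corollary}

\begin{proof}
We have $\beta(\nu)=1$ if $k=\nu_2<n/2$, and $\beta(\nu)=0$ otherwise. Set $(y_1,y_2)=(0,1)$ in \eqref{eq:F}.
\end{proof}

Two planar scenes with seven points give $\frac12(-36+63-21)=3$, in agreement with \cite{flatland}. Three planar scenes with six points give $\frac12(-27+48-15)=3$, which is the degree found in \cite{Quan}.

\begin{corollary}\label{cor:d2}
If $d=2$, then
\[
N=\frac16\sum_{\nu_3<n/3}\pm(-1)^{\nu_2-1}\binom{n}{\nu}\,[s^{\,n-\nu_1-3}]\Big((1+s)^{2-\nu_1-\nu_3}\prod_{j=1}^m[z^{\delta_j}](1-z)^{b_j-\nu_1}(1+sz)^{b_j-\nu_3}\Big),
\]
where the first sign is $+$ if $\nu_1>n/3$ and $-$ otherwise.
\end{corollary}

\begin{proof}
The first sign is $\beta(\nu)$, which vanishes for $\nu_3\ge n/3$. Set $(y_1,y_2,y_3)=(-1,0,s)$ in \eqref{eq:F}.
\end{proof}

The table evaluates this sum in the first cases with scenes of equal dimension greater than two. To make the evaluation easy to check, it lists the contribution to $6N$ of each value of $\nu_3$.
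\[
\begin{array}{ccc|rrr|r|l}
n&m&d_j&\nu_3=0&\nu_3=1&\nu_3=2&N&\text{associated minimal problem}\\ \hline
6&4&3&-12&24& &2&4\text{ views }\PP^2\dashrightarrow\PP^1\\
7&2&3&-24&42&0&3&2\text{ views }\PP^3\dashrightarrow\PP^2\\
8&4&4&-430&688&0&43&4\text{ views }\PP^4\dashrightarrow\PP^2\\
9&10&5&-34776&17388&69552&8694&10\text{ views }\PP^5\dashrightarrow\PP^2
\end{array}
\]
The first and last rows are the degrees of $\M_2^6$ and $\M_2^9$, by Corollary~\ref{cor:degree}. The first agrees with the description of $\M_2^6$ as a double cover of $\PP^4$. Since $43$ is odd, four generic real scenes of eight points in $\PP^4$ always have the same image under suitable real cameras.

\begin{remark}
In the setting of \cite{OT} we have $e=2n-8$ and $\delta_1=\delta_2=2n-11$. Theorem~\ref{thm:main} recovers the dimensions $14-2n$ and the bound $n\le7$, and the second row of the table recovers the three solutions. In \cite{OT} these are found by intersecting two threefolds in the Goepel variety, where they also meet in a spurious point of multiplicity eight. Theorem~\ref{thm:main}(4) shows that in $\M_d^n$ no spurious point occurs for generic scenes, whatever $n$, $m$ and the dimensions are.
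\end{remark}

\end{document}
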